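\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\lra}{\longrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjectureAR}{Conjecture (Auslander-Reiten)}
\newtheorem*{theoremmain}{{\rm \ref{main}.}\;Theorem}
\newtheorem*{theoremsquare}{{\rm \ref{square}.}\;Theorem}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Self-extensions over rings with $\fm^3=0$]
{A short proof of the Auslander-Reiten conjecture\\
for local rings with $\fm^3=0$}
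\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A problem going back to Auslander and Reiten \cite{AR} asks whether
freeness can be read off from the extensions of a module by itself and
by the ring. For commutative rings the expected answer is this:

\begin{conjectureAR}
Over a commutative Noetherian local ring $R$, every finitely generated
module $M$ with $\Ext^{>0}_R(M,M\oplus R)=0$ is free.
\end{conjectureAR}

Huneke, \c Sega and Vraciu \cite[4.1]{HSV} settled the case where the
maximal ideal has cube zero, in an effective form. They showed that
the vanishing of $\Ext^i_R(M,M\oplus R)$ in four consecutive degrees
$i\ge 2$ is enough, and that over a Gorenstein ring the vanishing of
$\Ext^i_R(M,M)$ in any one positive degree is enough. We give an
elementary proof of one statement that contains both results.

\begin{theoremmain}
Let $(R,\fm)$ be a commutative Artinian local ring with $\fm^3=0$. A
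finitely generated $R$-module $M$ is free if, for some $n\ge1$,
\[
\Ext^n_R(M,M)=\Ext^{n+1}_R(M,R)=\Ext^{n+2}_R(M,R)=0.
\]
In particular, $M$ is free in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item $\Ext^i_R(M,M\oplus R)=0$ in three consecutive degrees $i\ge1$.
\item $R$ is Gorenstein and $\Ext^i_R(M,M)=0$ in one degree $i\ge1$.
\end{enumerate}
\end{theoremmain}

In \cite{HSV} the two cases are treated separately. The first rests on
a structure theorem for pairs of modules with three vanishing Tors,
and the second on limits of ratios of Betti numbers in a complete
resolution. Both end over a complete intersection, where they call on
a theorem of Avramov and Buchweitz \cite{AB}. The second also needs
Eisenbud's periodicity theorem \cite{Ei}.

None of this is needed here. Rather than varying the degree of Ext, we
fix the degree and compare the first syzygy of $M$ with the second.
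This produces a chain of inequalities that closes up on itself, and
forces $R$ to be Gorenstein of length $4$. Over such a ring we write
down a cocycle that is not a coboundary. Apart from long exact
sequences and Nakayama's Lemma, the proof uses only that an Artinian
local ring with simple socle is self-injective.

The conjecture has also been proved for non-commutative algebras with
radical cube zero; see Hoshino \cite{Ho}, Xu \cite{Xu}, Ringel and
Zhang \cite[Theorem 1.5]{RZ}, and Zhang and Zhou \cite{ZZ1,ZZ2}. The
criteria in \cite{RZ,ZZ1,ZZ2} assume $\Ext^i_R(M,R)=0$ for all $i>0$,
and over self-injective algebras they require $\Ext^1_R(M,M)=0$, so
they yield neither of the two statements of \cite[4.1]{HSV}. In fact,
(2) is false without commutativity, by an example of Schulz \cite{Sc};
see also \cite[1.7]{RZ}. It also fails for commutative rings with
$\fm^4=0$, by a computer-verified example of B\"ohmler and Marczinzik
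\cite{BM}.

The same lemmas give a short proof of the companion result
\cite[4.2]{HSV}, with slightly weaker hypotheses. Here $\nu$ stands
for the minimal number of generators.

\begin{theoremsquare}
Let $(R,\fm)$ be a commutative Artinian local ring. A finitely
generated $R$-module $M$ with $\fm^2M=0$ is free if $\Ext^2_R(M,R)=0$
and $\Ext^i_R(M,M)=0$ for $1\le i\le\max\{\nu(M),\nu(\fm M)\}$.
\end{theoremsquare}

Several ingredients are known. The invariant $\gamma$ used below, and
the idea of exploiting the monotonicity of ratios of Betti numbers,
come from \cite{HSV}. Estimates like those of Lemma \ref{ratio} appear
in \cite[1.4]{HSV} and \cite[2.1]{JL}. The length count
\eqref{count} is essentially due to Lescot \cite{Le}. The cocycle is
an explicit substitute for the operators of \cite{Ei}. What we believe
to be new is the way these are combined in Proposition \ref{key}, and
the resulting form of Theorem \ref{main}.

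Section \ref{Betti} proves two lemmas valid over any Artinian local
ring. Section \ref{cube} contains the main argument. Theorems
\ref{main} and \ref{square} are deduced in Section \ref{ARsection},
along with a criterion for the Gorenstein property.

\section{Betti numbers and self-extensions}
\label{Betti}

Throughout, $(R,\fm,k)$ is a commutative Artinian local ring, all
modules are finitely generated, $\lambda$ denotes length, and $n$ is a
positive integer. Given a module $N$, we fix a minimal free resolution
\[
\cdots\lra F_2\xrightarrow{\ d_2\ }F_1\xrightarrow{\ d_1\ }F_0
\xrightarrow{\ \varepsilon\ }N\lra0 .
\]
We write $b_i(N)$ for the rank of $F_i$, and we put $N_0=N$ and
$N_i=d_i(F_i)$ for $i\ge1$.

\begin{chunk}
\label{infinite}
For $i\ge1$ the module $N_i$ lies in $\fm F_{i-1}$, so it is killed by
the nonzero ideal $\Soc(R)$. It is therefore free only if it is zero.
Hence, when $N$ is not free, no $N_i$ is free and every $b_i(N)$ is
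positive. In that case we set
\[
\rho_i(N)=\frac{b_{i+1}(N)}{b_i(N)}\qquad\text{and}\qquad
\gamma(N)=\frac{\lambda(\fm N)}{\nu(N)} .
\]
\end{chunk}

\begin{chunk}
\label{socle}
If $R$ is not a field and $\Ext^n_R(N,N)=0$, then
$\Soc(N)\subseteq\fm N$. Indeed, an element of $\Soc(N)$ outside
$\fm N$ would generate a direct summand isomorphic to $k$, whereas
$\Ext^n_R(k,k)\cong k^{b_n(k)}$ is nonzero by \ref{infinite}.
\end{chunk}

The first lemma is the usual dimension shift.

\begin{lemma}
\label{shift}
If $\Ext^n_R(N,N)=\Ext^{n+1}_R(N,R)=0$, then $\Ext^n_R(N_1,N_1)=0$.
\end{lemma}

\begin{proof}
The module $\Ext^n_R(N_1,N_1)$ is isomorphic to the middle term of the
exact sequence
$\Ext^n_R(N,N)\to\Ext^{n+1}_R(N,N_1)\to\Ext^{n+1}_R(N,F_0)$.
\end{proof}

Suppose that $\fm^2N=0$. For $f\colon F_i\to N$, the map $fd_{i+1}$
takes values in $\fm N$ and depends only on $f$ modulo $\fm N$. Thus
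$f\mapsto fd_{i+1}$ induces $k$-linear maps
\[
\delta^i\colon\Hom_R(F_i,N/\fm N)\lra\Hom_R(F_{i+1},\fm N)
\qquad(i\ge0).
\]

\begin{lemma}
\label{ratio}
Let $N$ be a non-free module with $\fm^2N=0$ and $\Ext^n_R(N,N)=0$.
Then $\delta^{n-1}$ is surjective, $\delta^n$ is injective,
$\gamma(N)>0$, and
\[
\rho_{n-1}(N)\le\frac1{\gamma(N)}\le\rho_n(N).
\]
The first inequality is an equality if and only if $\delta^{n-1}$ is
bijective.
\end{lemma}

\begin{proof}
Every map $F_n\to\fm N$ is a cocycle of $\Hom_R(F,N)$, hence a
coboundary. So $\delta^{n-1}$ is surjective. Every cocycle $F_n\to N$
is a coboundary, hence takes values in $\fm N$. So $\delta^n$ is
injective. The remaining claims follow because the source of
$\delta^i$ has dimension $b_i(N)\nu(N)$ and its target has dimension
$b_{i+1}(N)\lambda(\fm N)$.
\end{proof}

\section{Rings with $\fm^3=0$}
\label{cube}

\begin{proposition}
\label{key}
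Assume that $\fm^3=0$, and let $N$ be a module killed by $\Soc(R)$. If
$\Ext^n_R(N,N)=\Ext^n_R(N_1,N_1)=0$ for some $n\ge1$, then $N=0$.
\end{proposition}

\begin{proof}
Suppose that $N\ne0$. Then $N$ is not free, and $R$ is not a field.
Put $S=\Soc(R)$, $r=\lambda(S)$ and $e=\lambda(\fm/S)$, and abbreviate
$b_j=b_j(N)$, $\rho_j=\rho_j(N)$ and $\gamma_j=\gamma(N_j)$. Each
$N_j$ is killed by $S$, and hence by $\fm^2\subseteq S$.

\smallskip
\noindent{\it Step 1. We show that $r=1$, that $e=2$, and that
$\delta^{n-1}$ is bijective.}

Since $SN_j=0$, we have $SF_j\subseteq N_{j+1}$, and therefore
\[
\fm N_{j+1}\subseteq\Soc(N_{j+1})=SF_j\qquad(j\ge0).
\]
The inclusion is an equality for $j=0$, by \ref{socle}. The two ends
have lengths $\gamma_{j+1}b_{j+1}$ and $rb_j$. Also, counting lengths
in $0\to N_{j+1}\to F_j\to N_j\to0$ and dividing by $b_j$ gives
$1+e+r=(1+\gamma_j)+(1+\gamma_{j+1})\rho_j$. Consequently,
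\begin{equation}
\label{count}
\gamma_{j+1}\le\frac r{\rho_j}\quad\text{and}\quad
\rho_j\ge e-\gamma_j\quad\text{for $j\ge0$, with equalities for $j=0$.}
\end{equation}

Lemma \ref{ratio}, applied to $N$ and to $N_1$, gives
$\rho_{n-1}\le1/\gamma_0\le\rho_n\le1/\gamma_1$. In particular,
$\gamma_1\le\gamma_0$. If $\gamma_j\le\gamma_0$ for some $j$, then
\eqref{count} yields
\[
\rho_j\ge e-\gamma_0=\rho_0\qquad\text{and}\qquad
\gamma_{j+1}\le\frac r{\rho_0}=\gamma_1\le\gamma_0 .
\]
By induction, $\rho_j\ge\rho_0$ for all $j\ge0$. We arrive at the chain
\[
\rho_0\le\rho_{n-1}\le\frac1{\gamma_0}\le\rho_n\le\frac1{\gamma_1}
=\frac{\rho_0}r .
\]
It follows that $r=1$ and that all these terms are equal. So
$\delta^{n-1}$ is bijective, by Lemma \ref{ratio}. Moreover,
$e=\gamma_0+\rho_0=\gamma_0+1/\gamma_0$, so $\gamma_0$ is a positive
rational root of $t^2-et+1$. Hence $\gamma_0=1$ and $e=2$.

\smallskip
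\noindent{\it Step 2. We show that $\delta^i$ is not injective for any
even $i\ge0$.}

Write $S=Rs$. By the definition of the socle, multiplication is a
nondegenerate pairing $\fm/S\times\fm/S\to S\cong k$ on the
two-dimensional space $\fm/S$. Thus $S=\fm^2$, and we can choose two
generating pairs $x,y$ and $x',y'$ of $\fm$ with
\[
xx'=yy'=0\qquad\text{and}\qquad xy'=-yx'=s .
\]
Choose $R$-linear maps $A,B\colon F\to F$ of degree $-1$ such that
\[
d_j=xA+yB\quad\text{for odd $j$}\qquad\text{and}\qquad
d_j=x'A+y'B\quad\text{for even $j$.}
\]
As $R$ is commutative, $0=d_jd_{j+1}=\pm s(AB-BA)$ on $F_{j+1}$ for
all $j\ge1$. Therefore $A$ and $B$ commute modulo $\fm$.

Since $r=1$, the ring $R$ is self-injective. Lemma \ref{shift} and
\ref{socle} then give $\Soc(N_j)\subseteq\fm N_j$ for every $j$. Let
$j\ge1$ and $v\in F_j\setminus\fm F_j$. Then $d_jv$ is a minimal
generator of $N_j$, so it does not lie in $\Soc(N_j)=\fm^2F_{j-1}$.
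Hence at least one of $Av$, $Bv$ lies outside $\fm F_{j-1}$.

Now let $i$ be even. Applying the last observation $i$ times, we find
a product $\varphi$ of $i$ factors, each equal to $A$ or $B$, with
$\varphi(F_i)\not\subseteq\fm F_0$. (For $i=0$, take the identity.)
Both $d_{i+1}$ and $d_1$ are given by $xA+yB$, so the map
\[
\varphi d_{i+1}-d_1\varphi
=x(\varphi A-A\varphi)+y(\varphi B-B\varphi)\colon F_{i+1}\lra F_0
\]
takes values in $\fm^2F_0$. Since $\varepsilon d_1=0$ and $\fm^2N=0$,
we get $\varepsilon\varphi d_{i+1}=0$. But
$\varepsilon\varphi(F_i)\not\subseteq\fm N$, so $\varepsilon\varphi$
gives a nonzero element of the kernel of $\delta^i$.

\smallskip
By Step 1 and Lemma \ref{ratio}, both $\delta^{n-1}$ and $\delta^n$
are injective. One of $n-1$ and $n$ is even, and this contradicts
Step 2.
\end{proof}

\section{The Auslander-Reiten conjecture}
\label{ARsection}

We can now prove the two results announced in the introduction.

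\begin{theorem}
\label{main}
Assume that $\fm^3=0$. An $R$-module $M$ is free if, for some $n\ge1$,
\[
\Ext^n_R(M,M)=\Ext^{n+1}_R(M,R)=\Ext^{n+2}_R(M,R)=0.
\]
In particular, $M$ is free in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item $\Ext^i_R(M,M\oplus R)=0$ in three consecutive degrees $i\ge1$.
\item $R$ is Gorenstein and $\Ext^i_R(M,M)=0$ in one degree $i\ge1$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{square}
An $R$-module $M$ with $\fm^2M=0$ is free if $\Ext^2_R(M,R)=0$ and
$\Ext^i_R(M,M)=0$ for $1\le i\le\max\{\nu(M),\nu(\fm M)\}$.
\end{theorem}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
The module $N=M_1$ is killed by $\Soc(R)$, and
$\Ext^{n+1}_R(N,R)\cong\Ext^{n+2}_R(M,R)=0$. Two applications of Lemma
\ref{shift} give $\Ext^n_R(N,N)=0$ and $\Ext^n_R(N_1,N_1)=0$. By
Proposition \ref{key} we have $N=0$, so $M$ is free.

In case (1), let $n$ be the smallest of the three degrees. In case
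(2), let $n=i$ and use that $R$ is self-injective.
\end{proof}

The reduction to $\gamma=1$ in the next proof follows
\cite[4.4]{HSV}. The strict inequality $b_1<b_0$ then replaces the
appeal made there to the theory of Golod rings and complete
intersections.

\begin{proof}[Proof of Theorem {\rm\ref{square}}]
We may assume that $M\ne0$ and that $R$ is not a field. If $\fm^2=0$,
then Lemma \ref{shift} and \ref{socle} give
$M_1=\Soc(M_1)\subseteq\fm M_1=0$, so $M$ is free. We assume
$\fm^2\ne0$ and derive a contradiction.

The Matlis dual $M^\vee$ is killed by $\fm^2$, and
$\Ext^i_R(M^\vee,M^\vee)\cong\Ext^i_R(M,M)$. By \ref{socle} we have
$\Soc(M)=\fm M$, so $\nu(M^\vee)=\nu(\fm M)$ and
$\gamma(M^\vee)=1/\gamma(M)$. Choose $N\in\{M,M^\vee\}$ with
$\gamma(N)\ge1$, and put $b_i=b_i(N)$. This module is not free, and
$\Ext^i_R(N,N)=0$ for $1\le i\le b_0$. Lemma \ref{ratio} gives
$\gamma(N)b_i\le b_{i-1}$ in this range. The positive integers
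$b_0,b_1,\dots$ cannot decrease strictly $b_0$ times in a row, so
$\gamma(N)=1$.

The map $\delta^0$ kills the class of $\varepsilon$, so it is not
bijective, and Lemma \ref{ratio} gives $b_1<b_0$. We have
$\fm N_1\subseteq\fm^2F_0\subseteq N_1\subseteq\fm F_0$ and
$\lambda(\fm F_0/N_1)=\lambda(\fm N)=b_0$. Therefore
\[
(\nu(\fm)-1)b_0=\lambda(N_1/\fm^2F_0)\le b_1<b_0 .
\]
This forces $\nu(\fm)=1$ and $N_1=\fm^2F_0$. But then
$b_1=\nu(\fm^2)b_0\ge b_0$, a contradiction.
\end{proof}

Finally, let $\omega$ be the injective hull of $k$.

\begin{corollary}
\label{omega}
If $\fm^3=0$ and $\Ext^j_R(\omega,R)=\Ext^{j+1}_R(\omega,R)=0$ for
some $j\ge2$, then $R$ is Gorenstein.
\end{corollary}

\begin{proof}
As $\omega$ is injective, Theorem \ref{main} applies with $n=j-1$ and
shows that $\omega$ is free.
\end{proof}

\begin{remark}
For $j=2$ the corollary is part of \cite[2.10]{HSV}, where three
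consecutive vanishing modules are required when $j\ge3$. That theorem
also shows that $\Ext^1_R(\omega,R)=0$ suffices on its own; we do not
reprove this.
\end{remark}

\end{document}
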